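\documentclass[a4paper,11pt,oneside]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Mo}{\mathcal M}
\newcommand{\Bo}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\rmd}{\,\mathrm d}
\newcommand{\edot}{\,\cdot\,}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title{Reconstruction from Spherical Means on Ellipsoids\\
by Newton's Shell Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Photoacoustic tomography and related imaging methods lead to the problem of
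finding a function from its averages over spheres. For spheres centered on an
ellipsoid, back-projection formulas in all even and all odd dimensions were
obtained in [M.~Haltmeier, Inverse Probl.\ 30, 105006, 2014]. The proof given
there evaluates a singular integral kernel, separately for $n=2$, for even
$n\geq4$ and for odd $n$.

We give a short proof that covers all $n\geq 2$ at once and evaluates no
kernel. When the back-projection is written in midpoint and difference
coordinates, it differs from a Plancherel integral only by a shift of the
ellipsoid. The shift has no effect, for the same reason that a homogeneous
spherical shell exerts no force in its interior: opposite directions cancel.

\bigskip\noindent{\bf AMS classification numbers.}
44A12, 42B10, 45Q05, 92C55.
\end{abstract}

\section{Introduction}
\label{sec:intro}

For a smooth function $f\colon\R^n\to\R$, the average over the sphere with
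center $z\in\R^n$ and radius $r>0$ is
\begin{equation}\label{eq:means}
(\Mo f)(z,r)=\frac1{\omega_{n-1}}\int_{S^{n-1}}f(z+r\theta)\rmd\theta\,,
\end{equation}
where $\omega_k$ stands for the area of the unit sphere $S^k\subset\R^{k+1}$.
The operator $\Mo$ is called the spherical mean Radon transform. In
photoacoustic tomography one measures $\Mo f$ for centers on a surface around
the support of $f$ and wants to find $f$ (see \cite{KucKun08}). Here that
surface is an ellipsoid.

The formulas we are concerned with were found for balls by Finch, Patch and
Rakesh \cite{FinPatRak04} in odd dimension and by Finch, Haltmeier and Rakesh
\cite{FinHalRak07} in even dimension. Salman \cite{Sal14} carried them over to
ellipsoids for $n=2,3$, and Haltmeier \cite{Hal14a} for all $n$. The purpose of
this note is a simpler proof of the result of \cite{Hal14a}. It rests on the
observation that Newton's argument for the absence of gravity inside a shell
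never uses that the force is central. It applies to every odd kernel that is
homogeneous of degree $1-n$.

\subsection{Notation}
\label{sec:notation}

We fix $n\geq2$ and a matrix $A=\diag(a_1,\dots,a_n)$ with all $a_i>0$, and put
\[
E:=\{x\in\R^n:\abs{A^{-1}x}<1\}\,,\qquad
\Delta_{Ax}:=\sum_{i=1}^n\frac1{a_i^2}\,\partial_{x_i}^2\,,\qquad
\D_r:=\frac1{2r}\,\partial_r\,.
\]
Thus $\partial E=\{A\sigma:\sigma\in S^{n-1}\}$. A power of $r$ inside a product
of operators acts by multiplication. The space $C_0^\infty(\bar E)$ consists of
the smooth real functions on $\R^n$ that vanish outside $\bar E$. The smaller
space $C_c^\infty(E)$ consists of those whose support lies in the open set $E$.

The Fourier transform is $\hat h(\eta)=\int h(x)e^{-i\inner x\eta}\rmd x$.
Besides the inversion and Plancherel theorems we use one textbook fact about it,
the multiplier of the Hilbert transform \cite[Chapter~3]{Duo01}: if
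$g\in C_c^\infty(\R)$, then
\begin{equation}\label{eq:hilbert}
(\log\abs{\edot}*g)'=\mathrm{P.V.}\tfrac1s*g\in L^2(\R)
\quad\text{has Fourier transform}\quad
-i\pi\sgn(\lambda)\,\hat g(\lambda)\,.
\end{equation}
To match constants we note that $\omega_0=2$, $\omega_1=2\pi$ and
$(k-1)\,\omega_k=2\pi\omega_{k-2}$ give, by induction,
\begin{equation}\label{eq:omega}
\omega_{n-1}\,\omega_{n-2}\,(n-2)!=2^n\pi^{n-1}\,.
\end{equation}

\subsection{Main results}
\label{sec:main}

We shall prove the two theorems of \cite{Hal14a}. The first concerns even $n$.

\begin{theorem}[Reconstruction in even dimension]\label{thm:even}
Suppose that $n\geq2$ is even, and set
$c_n:=(-1)^{(n-2)/2}\,2^{2-n}\pi\,\omega_{n-2}\,(n-2)!$.
If $f\in C_0^\infty(\bar E)$ and $x\in E$, then
\begin{equation}\label{eq:even}
f(x)=\frac{\det A}{c_n}\,\Delta_{Ax}\int_{S^{n-1}}\int_0^\infty
(r\D_r^{n-2}r^{n-2}\Mo f)(A\sigma,r)\,
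\log\bigl|\abs{x-A\sigma}^2-r^2\bigr|\rmd r\rmd\sigma\,.
\end{equation}
\end{theorem}

For odd $n$ the radial integral is replaced by a point evaluation.

\begin{theorem}[Reconstruction in odd dimension]\label{thm:odd}
Suppose that $n\geq3$ is odd, and set
$c_n:=(-1)^{(n-1)/2}\,2^{3-n}\,\omega_{n-2}\,(n-2)!$.
If $f\in C_0^\infty(\bar E)$ and $x\in E$, then
\begin{equation}\label{eq:odd}
f(x)=\frac{\det A}{c_n}\,\Delta_{Ax}\int_{S^{n-1}}
(\D_r^{n-3}r^{n-2}\Mo f)(A\sigma,\abs{x-A\sigma})\rmd\sigma\,.
\end{equation}
\end{theorem}

\begin{proof}
Both theorems are proved in Section~\ref{sec:inversion}.
\end{proof}

In the arXiv version of \cite{Hal14a}, the statement of Theorem~1.2 has an
additional factor $r$ in front of $\D_r^{n-3}$. This is a misprint, and the
formula reached at the end of the proof there is \eqref{eq:odd}. The version
with the factor cannot be true: replacing $A$, $f$, $x$ by $tA$, $f(\edot/t)$,
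$tx$ would multiply its right side by $t$ and leave its left side unchanged.

For balls, the original proofs were simplified by Rubin \cite{Rub08} for odd $n$
and by Antipov, Estrada and Rubin \cite{AntEstRub11} for all $n>2$, in both cases
by analytic continuation. Other formulas for ellipsoids are due to Natterer
\cite{Nat12}, Palamodov \cite{Pal12} and Haltmeier \cite{Hal14b}.

Two earlier works are close to our method. Nguyen \cite{Ngu13} writes one of
those other formulas as a Fourier integral in the squared radius and combines
the contributions of the two ends of a chord. For ellipsoids this gives
exactness up to a smoothing operator. Palamodov \cite{Pal14} obtains both
reconstruction formulas and generalizations of Newton's theorem from the
geometry of oscillatory algebraic sets, so a link between the two subjects is
already present in his work. Midpoint coordinates and the Wigner transform are
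standard tools (see \cite{Fol89}). What we add is that in these coordinates
Newton's cancellation yields \eqref{eq:even} and \eqref{eq:odd} exactly and
directly.

\subsection{Outline}

Section~\ref{sec:aux} contains Newton's theorem, a consequence of it, and the
Fourier form of the back-projection. Section~\ref{sec:inversion} combines them,
and Section~\ref{sec:discussion} compares the argument with the earlier proofs.

\section{Auxiliary results}
\label{sec:aux}

The first lemma and its proof are Newton's \cite[Book~I, Proposition~70]{New87},
with a general kernel in place of the inverse square law.

\begin{lemma}[Newton's shell theorem]\label{lem:newton}
Let $K\colon\R^n\setminus\{0\}\to\R$ be continuous and odd, with
$K(\rho\eta)=\rho^{1-n}K(\eta)$ for $\rho>0$. Then
\[
\int_{S^{n-1}}K(A\sigma-p)\rmd\sigma=0\qquad\text{for all }p\in E\,.
\]
\end{lemma}

\begin{proof}
The point $w:=A^{-1}p$ lies inside the unit sphere. Parametrize the sphere by
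the direction $\theta\in S^{n-1}$ in which it is seen from $w$, that is,
$\sigma=w+\rho\theta$ with $\rho=\rho(\theta)>0$. The solid angle is
$\mathrm d\theta=\rho^{1-n}\inner\sigma\theta\rmd\sigma$. Since $\sigma$ and $w$
have the same component orthogonal to $\theta$, we have
$\inner\sigma\theta^2=1-\abs w^2+\inner w\theta^2$. Hence
\[
\int_{S^{n-1}}K(A\sigma-p)\rmd\sigma
=\int_{S^{n-1}}\frac{K(A\theta)}{\sqrt{1-\abs w^2+\inner w\theta^2}}\rmd\theta\,,
\]
and the integrand on the right is odd in $\theta$.
\end{proof}

Where there is no force, the potential is constant. We need this in the
following form.

\begin{lemma}[Shift invariance]\label{lem:shift}
For every even Schwartz function $h\colon\R^n\to\R$ and every $p\in E$,
\begin{equation}\label{eq:shift}
\int_{S^{n-1}}\int_0^\infty\lambda^{n-3}
\bigl[h(\lambda(A\sigma-p))-h(\lambda A\sigma)\bigr]\rmd\lambda\rmd\sigma=0\,.
\end{equation}
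The integral of the absolute value is at most
$C\sup_\eta(1+\abs\eta)^n\abs{\nabla h(\eta)}$, with one constant $C$ for all $p$
in a given compact subset of $E$.
\end{lemma}

\begin{proof}
The integrand equals
$-\lambda^{n-2}\int_0^1\inner p{\nabla h(\lambda(A\sigma-\tau p))}\rmd\tau$.
For $p$ in a compact subset of $E$ we have $\abs{A\sigma-\tau p}\geq\delta>0$,
and the bound follows because $\lambda^{n-2}(1+\delta\lambda)^{-n}$ is integrable
on $(0,\infty)$. By Fubini's theorem the left side of \eqref{eq:shift} is
\[
-\int_0^1\int_{S^{n-1}}K(A\sigma-\tau p)\rmd\sigma\rmd\tau\,,
\qquad
K(\eta):=\int_0^\infty\lambda^{n-2}\inner p{\nabla h(\lambda\eta)}\rmd\lambda\,.
\]
The kernel $K$ is continuous away from $0$, odd, and homogeneous of degree
$1-n$. As $\tau p\in E$, the inner integral vanishes by Lemma~\ref{lem:newton}.
\end{proof}

Next we show that \eqref{eq:even} and \eqref{eq:odd} look the same on the Fourier
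side.

\begin{definition}[Reconstruction integral]
Given $f\in C_0^\infty(\bar E)$, let $(\Bo f)(x)$ be the integral to which
$\Delta_{Ax}$ is applied in \eqref{eq:even} or in \eqref{eq:odd}, according to the
parity of $n$.
\end{definition}

\begin{lemma}[Fourier form of the reconstruction integral]\label{lem:fourier}
The function $\Bo f$ is smooth. If $\psi\in C_c^\infty(E)$ has integral zero, then
\begin{equation}\label{eq:fourier}
\int_{\R^n}\psi\,\Bo f\rmd x=-\frac{c_n}{(2\pi)^n}
\int_{S^{n-1}}\int_0^\infty\lambda^{n-3}P(A\sigma,\lambda)\rmd\lambda\rmd\sigma\,,
\end{equation}
where
\[
P(z,\lambda):=\int_{\R^n}\int_{\R^n}\psi(x)f(y)
\cos\Bigl(\frac\lambda2\bigl(\abs{x-z}^2-\abs{y-z}^2\bigr)\Bigr)\rmd x\rmd y\,.
\]
\end{lemma}

\begin{proof}
For $z\in\partial E$ put $g_z(s):=s^{(n-2)/2}(\Mo f)(z,\sqrt s)$ if $s>0$ and
$g_z(s):=0$ otherwise. All derivatives of $f$ vanish on $\partial E$, so every
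$r$-derivative of $(\Mo f)(z,r)$ is $O(r^N)$ as $r\to0$, for all $N$ and uniformly
in $z$. Thus $g_z$ is smooth, it is supported in a fixed interval, and its
derivatives are continuous in $(z,s)$. The substitution $s=r^2$ gives
\[
(\Bo f)(x)=\int_{S^{n-1}}q_{A\sigma}(\abs{x-A\sigma}^2)\rmd\sigma\,,\qquad
q_z:=\begin{cases}
\frac12\log\abs{\edot}*g_z^{(n-2)}&\text{for even }n\,,\\
g_z^{(n-3)}&\text{for odd }n\,.
\end{cases}
\]
In particular $\Bo f$ is smooth. In view of \eqref{eq:hilbert}, the Fourier
transform of $q_z'$ is $\gamma_n\,i\lambda\abs\lambda^{n-3}\hat g_z(\lambda)$, with
$\gamma_n=(-1)^{n/2}\pi/2$ for even $n$ and $\gamma_n=(-1)^{(n-3)/2}$ for odd $n$.
In both cases
\begin{equation}\label{eq:const}
c_n=-2^{3-n}\omega_{n-2}(n-2)!\,\gamma_n=-8\pi^{n-1}\gamma_n/\omega_{n-1}
\end{equation}
by \eqref{eq:omega}. The parity of $n$ plays no further role.

Fourier inversion and one integration yield the absolutely convergent
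representation
\[
q_z(s)-q_z(0)=\frac{\gamma_n}{2\pi}\int_\R\abs\lambda^{n-3}\hat g_z(\lambda)\,
(e^{i\lambda s}-1)\rmd\lambda\,,
\]
and polar coordinates around $z$ show that
\[
\hat g_z(\lambda)=\frac2{\omega_{n-1}}\int_{\R^n}f(y)\,
e^{-i\lambda\abs{y-z}^2}\rmd y\,.
\]
Put $s=\abs{x-z}^2$ and integrate against $\psi(x)$. The terms $q_z(0)$ and $-1$
drop out because $\int\psi=0$. After combining $\lambda$ with $-\lambda$ we are
left with
\[
\int_{\R^n}\psi(x)\,q_z(\abs{x-z}^2)\rmd x
=\frac{2\gamma_n}{\pi\omega_{n-1}}\int_0^\infty\lambda^{n-3}P(z,2\lambda)\rmd\lambda
=-\frac{c_n}{(2\pi)^n}\int_0^\infty\lambda^{n-3}P(z,\lambda)\rmd\lambda\,,
\]
where the last step uses \eqref{eq:const}. Now take $z=A\sigma$ and integrate
over $\sigma$.
\end{proof}

\section{Inversion in arbitrary dimension}
\label{sec:inversion}

Both theorems assert that $\Delta_{Ax}\Bo f=c_nf/\det A$ in $E$. The two sides
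are smooth, so it is enough to compare their integrals against test functions.

\subsection{Proof of Theorems \ref{thm:even} and \ref{thm:odd}}

Let $\varphi\in C_c^\infty(E)$ and put $\psi:=\Delta_{Ax}\varphi$, which has
integral zero. We pass to the midpoint $p=(x+y)/2$ and the difference $u=x-y$.
This substitution preserves volume, and
$\frac12(\abs{x-z}^2-\abs{y-z}^2)=\inner u{p-z}$. Therefore
\[
P(z,\lambda)=\int_{\R^n}W(p,\lambda(z-p))\rmd p\,,\qquad
W(p,\eta):=\int_{\R^n}\psi\Bigl(p+\frac u2\Bigr)f\Bigl(p-\frac u2\Bigr)
\cos\inner u\eta\rmd u\,.
\]
The function $W$ is the real part of the Wigner transform of $\psi$ and $f$. It
vanishes unless $p$ belongs to $\frac12(\supp\psi+\bar E)$, which by convexity is
a compact subset of $E$. Moreover, $W(p,\edot)$ is an even Schwartz function with
seminorms bounded uniformly in $p$, since it is the cosine transform of a smooth
function of $(p,u)$ with compact support.

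Apply Lemma~\ref{lem:shift} to $h=W(p,\edot)$ and integrate over $p$; the bound
in that lemma justifies Fubini's theorem. It follows that in \eqref{eq:fourier} we
may replace $P(A\sigma,\lambda)$ by
\[
\int_{\R^n}W(p,\lambda A\sigma)\rmd p
=\int_{\R^n}\int_{\R^n}\psi(x)f(y)\cos\inner{x-y}{\lambda A\sigma}\rmd x\rmd y
=-\lambda^2\re\bigl(\hat\varphi\,\overline{\hat f}\,\bigr)(\lambda A\sigma)\,.
\]
Here we have used $\hat\psi(\eta)=-\abs{A^{-1}\eta}^2\hat\varphi(\eta)$.
Integration by parts, polar coordinates and Plancherel's theorem now give
\begin{align*}
\int_{\R^n}\varphi\,\Delta_{Ax}\Bo f\rmd x
=\int_{\R^n}\psi\,\Bo f\rmd x
&=\frac{c_n}{(2\pi)^n}\re\int_{S^{n-1}}\int_0^\infty\lambda^{n-1}
\bigl(\hat\varphi\,\overline{\hat f}\,\bigr)(\lambda A\sigma)\rmd\lambda\rmd\sigma\\
&=\frac{c_n}{(2\pi)^n}\re\int_{\R^n}
\bigl(\hat\varphi\,\overline{\hat f}\,\bigr)(A\xi)\rmd\xi
=\frac{c_n}{\det A}\int_{\R^n}\varphi f\rmd x\,.
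\end{align*}
As $\varphi$ was arbitrary, \eqref{eq:even} and \eqref{eq:odd} hold at every point
of $E$. \qed

\section{Discussion}
\label{sec:discussion}

The proofs in \cite{AntEstRub11,Hal14a} identify the kernel of $\Bo$ with a
fundamental solution of the Laplacian. To do so they reduce it to a singular
integral with the weight $(1-s^2)^{(n-3)/2}$, which must then be evaluated. In
\cite{Hal14a} this takes a logarithmic integral from \cite{FinHalRak07} for $n=2$,
tabulated Hilbert transforms for even $n\geq4$, and a calculation with derivatives
of the delta distribution for odd $n$. In \cite{AntEstRub11}, which treats balls,
the cases $n>2$ are joined by analytic continuation in an exponent, and $n=2$
again needs the logarithmic integral.

In the proof above, all of these evaluations are replaced by the oddness of one
integrand in Lemma~\ref{lem:newton}. No fundamental solution appears, and no
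regularization is needed even when the support of $f$ reaches $\partial E$. The
parity of $n$ enters only in reading off the constant $\gamma_n$ from the two
formulas. The argument also shows what the ellipsoid is needed for: it is convex,
so that it contains the midpoints $p$, and the measure $\mathrm d\sigma$ on its
boundary exerts no force at these points.

\end{document}
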